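# A short proof that reflection implies the SCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that a sufficiently free scale of length $\mu^+$, where $\mathrm{cf}(\mu)=\aleph_0$, yields a nonreflecting stationary subset of $[\mu^+]^{\aleph_0}$. It follows that stationary reflection implies the strong hypothesis and the SCH. The tools are Fodor's lemma, one elementary submodel and a Bernstein colouring of $\mathcal P(\omega)$.

## §0 Introduction

In §1 we reprove a theorem of Shelah [Sh08]. Suppose that for every $\kappa>\aleph_1$, each stationary subset of $[\kappa]^{\aleph_0}$ reflects in a set of size $\aleph_1$. Then the strong hypothesis holds ($\mathrm{pp}(\mu)=\mu^+$ for all singular $\mu$), and so does the singular cardinal hypothesis. We prove the Main Claim of [Sh08], from which these follow, under its original assumptions.

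Veličković [Ve92] and Foreman and Todorčević [FT05] had obtained the SCH from stronger reflection principles. Shelah's argument was simplified by Minaud [Mi07]. Sakai and Veličković [SV15] used games to refute better scales from semi-stationary reflection, and Sakai [Sa15] derived the SCH without better scales.

We keep Shelah's idea, which also underlies [Mi07] and [SV15]. Record the coordinates at which a countable set $x$ reaches the scale function $f_{\sup x}$, and require this subset of $\omega$ to bound the size of $x$, measured here by its order type. The difficulty is to show that this happens stationarily often. In [Sh08] the order type is fixed first, and $x$ is then built with almost all coordinates prescribed.

We reverse the order. We first build a binary tree whose branches give sets with pairwise different records, which requires deciding only one coordinate at each node. These sets lie inside a single countable set, so their order types are bounded automatically. A Bernstein colouring then selects a branch. This removes the games, the partition theorems for trees, the ideal $\check I[\lambda]$ and the club guessing. Building a perfect family inside a club by pressing down goes back to Baumgartner and Taylor [BT82].

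The Main Claim uses no pcf theory. Its applications use the standard quotations in 1.3, as in [Sh08]. In §2, which is not needed for §1, we show how to avoid the two quotations that produce scales.

**0.1 Definition.** Let $B$ be uncountable. A subset of $[B]^{\aleph_0}$ is *club* if it is cofinal and closed under unions of increasing $\omega$-chains. It is *stationary* if it meets every club. A family $\mathcal A\subseteq[B]^{\aleph_0}$ *reflects* in an uncountable $A\subseteq B$ if $\mathcal A\cap[A]^{\aleph_0}$ is stationary in $[A]^{\aleph_0}$.

The club filter is countably complete. By Kueker's theorem, $\mathcal A$ is stationary iff for every $F:[B]^{<\omega}\to B$ some member of $\mathcal A$ is closed under $F$ (see [Je03, Ch. 8]).

**0.2 Definition.** Let $\langle\lambda_n:n<\omega\rangle$ be an increasing sequence of uncountable regular cardinals with limit $\mu$. Write $f<^*g$ if $f(n)<g(n)$ for all large $n$.

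1. A *scale* for $\mu$ is a $<^*$-increasing, $<^*$-cofinal sequence $\bar f=\langle f_\alpha:\alpha<\lambda\rangle$ in such a product $\prod_n\lambda_n$.
2. $\bar f$ is *free on* $U\subseteq\lambda$ if there are $n_\alpha<\omega$ for $\alpha\in U$ such that $f_\alpha(n)<f_\beta(n)$ whenever $\alpha<\beta$ are in $U$ and $n\ge n_\alpha,n_\beta$.
3. $\bar f$ is *better* if it is free on some club of each $\delta<\lambda$ of uncountable cofinality.

**0.3 Notation.** $\mathrm{otp}$ denotes order type. For singular $\mu$, $\mathrm{pp}(\mu)$ is the supremum of the cofinalities of the ultraproducts $\prod\mathfrak a/D$. Here $\mathfrak a$ is a set of $\mathrm{cf}(\mu)$ regular cardinals cofinal in $\mu$, and $D$ is an ultrafilter on $\mathfrak a$ containing no bounded set.

## §1 Nonreflecting sets from scales and the strong hypothesis

**1.1 The Main Claim.** *Assume:*

- **(A)** *$\mu>\mathrm{cf}(\mu)=\aleph_0$, $\lambda>\mu$ is regular, and $\aleph_2\le\mu_*\le\lambda\le\kappa$;*
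- **(B)** *$\langle\lambda_n:n<\omega\rangle$ is an increasing sequence of uncountable regular cardinals with limit $\mu$;*
- **(C)** *$\bar f=\langle f_\alpha:\alpha<\lambda\rangle$ is a scale in $\prod_n\lambda_n$;*
- **(D)** *whenever $\aleph_1\le\theta=\mathrm{cf}(\theta)\le\sigma<\mu_*$ are cardinals, $\langle\delta_i:i<\theta\rangle$ is increasing and continuous in $\lambda$, and $\mathcal T\subseteq[\sigma]^{\aleph_0}$ is stationary, there is a stationary $\mathcal T'\subseteq\mathcal T$ such that $\bar f$ is free on $\{\delta_{\sup(a\cap\theta)}:a\in\mathcal T'\}$.*

*Then there is a stationary $\mathcal A\subseteq[\kappa]^{\aleph_0}$ which reflects in no uncountable $A\subseteq\kappa$ with $|A|<\mu_*$.*

**1.2 Remark.** The case $\kappa=\lambda=\mu^+$ is the Main Claim of [Sh08].

Clause (D) holds if $\bar f$ is free on all sets of size $<\mu_*$. It also holds, with $\mu_*=\lambda$, if $\bar f$ is better. Indeed, given a club of $\sup_i\delta_i$, the ordinal $\delta_{\sup(a\cap\theta)}$ lies in it for club many $a$.

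We give the applications first. They rest on the following known results.

**1.3 Fact.** In (1) and (2), let $\mu>\mathrm{cf}(\mu)=\aleph_0$.

1. If $\mathrm{pp}(\mu)>\mu^+$, there is a better scale for $\mu$ of length $\mu^+$ ([Sh94, II]; see [Ei10]).
2. Such a scale also exists if $\mu^{\aleph_0}>\mu^+$ and $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$ ([Sh94]; see [SV15, Fact 1.3]).
3. Fix an infinite cardinal $\tau$. Each of the following statements follows from its restriction to cardinals of countable cofinality:
   - $\mathrm{pp}(\mu)=\mu^+$ for all singular $\mu>\tau$ ([Sh94, II and VIII §1]);
   - $\mu^{\mathrm{cf}(\mu)}=\mu^+$ for all singular $\mu>\tau^{\mathrm{cf}(\mu)}$ (Silver; see [Je03, Theorem 8.13 and its proof]).

**1.4 Conclusion.** *Let $\aleph_1\le\tau\le\mu<\kappa$ and $\mathrm{cf}(\mu)=\aleph_0$. Suppose that every stationary subset of $[\kappa]^{\aleph_0}$ reflects in an uncountable set of size $\le\tau$. Then:*

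1. *$\mathrm{pp}(\mu)=\mu^+$.*
2. *If $\mu>\tau^{\aleph_0}$, then $\mu^{\aleph_0}=\mu^+$. For $\tau=\aleph_1$ the assumption is just $\mu>2^{\aleph_0}$.*
3. *If $\tau=\aleph_1$, every scale for $\mu$ of length $\mu^+$ is bad at stationarily many $\delta$ of cofinality $\aleph_1$. Here "bad" means that some stationary subset of $\delta$ has no stationary subset on which the scale is free.*

*Proof.* (1) Otherwise 1.3(1) gives a better scale, and 1.1 with $\mu_*=\lambda=\mu^+$ contradicts reflection.

(2) Otherwise let $\nu\le\mu$ be least with $\nu>\tau^{\aleph_0}$, $\mathrm{cf}(\nu)=\aleph_0$ and $\nu^{\aleph_0}>\nu^+$. By induction, $\rho^{\aleph_0}\le\max(\rho^+,\tau^{\aleph_0})<\nu$ for every cardinal $\rho<\nu$. Apply 1.3(2) and 1.1 to $\nu$.

(3) Otherwise restrict the scale to a club with no bad point of cofinality $\aleph_1$, and re-enumerate it. The result satisfies (D) with $\mu_*=\aleph_2$, so 1.1 applies. $\square$

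**1.5 Conclusion.** *Let $\tau\ge\aleph_1$. Suppose that for every $\kappa>\tau$, every stationary subset of $[\kappa]^{\aleph_0}$ reflects in an uncountable set of size $\le\tau$. Then $\mathrm{pp}(\mu)=\mu^+$ for all singular $\mu>\tau$, and $\mu^{\mathrm{cf}(\mu)}=\mu^+$ for all singular $\mu>\tau^{\mathrm{cf}(\mu)}$. For $\tau=\aleph_1$, these are the strong hypothesis and the SCH.*

*Proof.* Combine 1.4 and 1.3(3). $\square$

**Proof of 1.1.** Call a sequence $\bar u=\langle u_t:t\in{}^{<\omega}2\rangle$ of subsets of $\omega$ a *system* if the sets
$$u_\eta=\bigcup_{k<\omega}u_{\eta\restriction k}\qquad(\eta\in{}^\omega2)$$
are pairwise distinct.

**1.6 Subclaim.** *There is $c:\mathcal P(\omega)\to\omega_1$ such that for every system $\bar u$ and every $\xi<\omega_1$, some $\eta$ satisfies $c(u_\eta)=\xi$.*

*Proof.* This is Bernstein's argument. List the pairs $(\bar u,\xi)$ in order type $2^{\aleph_0}$. When we reach $(\bar u,\xi)$, fewer than $2^{\aleph_0}$ sets have been coloured. So we can pick an uncoloured $u_\eta$ and give it colour $\xi$. At the end, give the remaining sets colour $0$. $\square_{1.6}$

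For $x\in[\kappa]^{\aleph_0}$, put
$$\delta(x)=\sup(x\cap\lambda),\qquad d(x)=\{n<\omega:\ x\cap[f_{\delta(x)}(n),\lambda_n)\neq\emptyset\}.$$
The required set is
$$\mathcal A=\{x\in[\kappa]^{\aleph_0}:\ \mathrm{otp}(x)\le c(d(x))\}.$$

**1.7 Subclaim.** *$\mathcal A$ reflects in no uncountable $A\subseteq\kappa$ with $|A|<\mu_*$.*

*Proof.* Suppose that $\mathcal S=\mathcal A\cap[A]^{\aleph_0}$ is stationary. We first find a stationary $\mathcal S'\subseteq\mathcal S$ and $m<\omega$ such that
$$x\subseteq x'\text{ in }\mathcal S'\text{ and }n\ge m\quad\Longrightarrow\quad f_{\delta(x)}(n)\le f_{\delta(x')}(n).\tag{$*$}$$

If $A\cap\lambda$ has a countable cofinal subset, let $\mathcal S'$ consist of the members of $\mathcal S$ that contain it. Then $\delta(x)$ is constant on $\mathcal S'$, so $(*)$ holds.

Otherwise $\sup(A\cap\lambda)<\lambda$ has uncountable cofinality $\theta\le\sigma:=|A|$. Fix an increasing continuous sequence $\langle\delta_i:i<\theta\rangle$ converging to it, and a bijection $e:\sigma\to A$. For club many $a\in[\sigma]^{\aleph_0}$, the sets $e[a]\cap\lambda$ and $\{\delta_i:i\in a\cap\theta\}$ have the same supremum, so $\delta(e[a])=\delta_{\sup(a\cap\theta)}$. Thus (D) gives a stationary $\mathcal S'\subseteq\mathcal S$ with $\bar f$ free on $\{\delta(x):x\in\mathcal S'\}$. Shrink $\mathcal S'$ so that the witnesses $n_{\delta(x)}$ have a constant value $m$. This gives $(*)$.

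Next, for each $n\ge m$, we find a club $\mathcal C_n\subseteq[A]^{\aleph_0}$ such that the truth value of "$n\in d(x)$" is constant on $\mathcal S'\cap\mathcal C_n$.

*Case 1: some $\beta\in A\cap\lambda_n$ satisfies $\beta\ge f_{\delta(x)}(n)$ for all $x\in\mathcal S'$.* Let $\mathcal C_n=\{x:\beta\in x\}$. Then $n\in d(x)$ for all $x\in\mathcal S'\cap\mathcal C_n$.

*Case 2: for every $\beta\in A\cap\lambda_n$ there is $x_\beta\in\mathcal S'$ with $\beta<f_{\delta(x_\beta)}(n)$.* Let $\mathcal C_n$ consist of those $x$ such that $x_\beta\subseteq x$ for all $\beta\in x\cap\lambda_n$. If $x\in\mathcal S'\cap\mathcal C_n$ and $\beta\in x\cap\lambda_n$, then $(*)$ gives
$$\beta<f_{\delta(x_\beta)}(n)\le f_{\delta(x)}(n).$$
Hence $n\notin d(x)$.

So $d$ takes at most $2^m$ values on the stationary set $\mathcal S'\cap\bigcap_{n\ge m}\mathcal C_n$. By the definition of $\mathcal A$, the order types of the members of this set are bounded below $\omega_1$. This is impossible, since the set is cofinal in $[A]^{\aleph_0}$ and $A$ is uncountable. $\square_{1.7}$

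**1.8 Subclaim.** *$\mathcal A$ is stationary.*

*Proof.* Fix $F:[\kappa]^{<\omega}\to\kappa$. Let $E$ be the set of $\alpha\in(\mu,\lambda)$ of cofinality $\omega$ whose $F$-closure meets $\lambda$ exactly in $\alpha$. It is stationary in $\lambda$. For $\alpha\in E$, choose a countable $F$-closed $y_\alpha\subseteq\kappa$ such that $y_\alpha\cap\lambda$ is a cofinal subset of $\alpha$ and $\mathrm{ran}(f_\alpha)\subseteq y_\alpha$.

For stationary $S\subseteq E$, define its *root* by
$$r(S)=\bigcap_{\alpha\in S}y_\alpha .$$
Roots are countable and $F$-closed, and they grow as $S$ shrinks. Fodor's lemma, applied to $\alpha\mapsto\min(y_\alpha\setminus\gamma)$ for $\alpha>\gamma$, gives:

> $(*)_1$ For each $\gamma<\lambda$, every stationary $S\subseteq E$ has a stationary subset whose root meets $[\gamma,\lambda)$.

Let $\chi$ be a large regular cardinal. Take $M\prec(\mathcal H(\chi),\in)$ containing $\mu$, $\lambda$, $\langle\lambda_n:n<\omega\rangle$, $\bar f$ and $\langle y_\alpha:\alpha\in E\rangle$, such that $\delta=M\cap\lambda$ is an ordinal of cofinality $\omega$. Note that $\mu<\delta$. Also $r(S)\cap\lambda\subseteq\delta$ for $S\in M$, because $\min S<\delta$. Put $I_n=[f_\delta(n),\lambda_n)$. We claim:

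> $(*)_2$ For every stationary $S\subseteq E$ in $M$, there are $n<\omega$ and stationary $S^0,S^1\subseteq S$ in $M$ such that $y_\alpha\cap I_n=\emptyset$ for all $\alpha\in S^0$, while $r(S^1)\cap I_n\ne\emptyset$.

Each $y_\alpha\cap\lambda_n$ is bounded in $\lambda_n$, and $\lambda_n<\lambda$. So there is a least $g(n)<\lambda_n$ such that $\{\alpha\in S:y_\alpha\cap\lambda_n\subseteq g(n)\}$ is stationary. The function $g$ belongs to $M$. By elementarity, $g<^*f_\gamma$ for some $\gamma<\delta$, and therefore $g<^*f_\delta$.

Hence for each $\alpha\in S$ above $\delta$, we can pick $n$ with
$$g(n)<f_\delta(n)<f_\alpha(n).$$
There are only $\mu$ possible pairs $(n,f_\alpha(n))$, so one pair $(n,\beta)$ occurs for stationarily many $\alpha$. Let
$$S^0=\{\alpha\in S:y_\alpha\cap\lambda_n\subseteq g(n)\},\qquad S^1=\{\alpha\in S:f_\alpha(n)=\beta\}.$$
Both sets are stationary, and both belong to $M$, since $g\in M$ and $\beta<\mu<\delta$. For $\alpha\in S^0$, the set $y_\alpha$ misses $I_n$, while $\beta\in r(S^1)\cap I_n$. This proves $(*)_2$.

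Fix an increasing sequence $\langle\varepsilon_k:k<\omega\rangle$ cofinal in $\delta$. We choose stationary sets $S_t\in M$ for $t\in{}^{<\omega}2$, starting with $S_\emptyset=E$. Given $S_t$, apply $(*)_2$ to obtain $n_t$, $S^0$ and $S^1$. Using $(*)_1$ inside $M$, shrink $S^0$ and $S^1$ to sets $S_{t^\frown0}$ and $S_{t^\frown1}$ whose roots meet $[\varepsilon_{|t|},\lambda)$.

For $\eta\in{}^\omega2$, let
$$x_\eta=\bigcup_{k<\omega}r(S_{\eta\restriction k}).$$
This increasing union is countable and $F$-closed, and $x_\eta\cap\lambda$ is a cofinal subset of $\delta$. So $\delta(x_\eta)=\delta$. Writing $u_t=\{n:r(S_t)\cap I_n\ne\emptyset\}$, we get $d(x_\eta)=u_\eta$.

If $\eta$ extends $t^\frown1$, then $n_t\in u_\eta$. If $\eta$ extends $t^\frown0$, then every element of $x_\eta$ lies in $y_\alpha$ for some $\alpha\in S_{t^\frown0}$, so $n_t\notin u_\eta$. Thus $\bar u$ is a system.

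Finally, the set $X=\bigcup_t r(S_t)$ is countable and includes every $x_\eta$. By 1.6, choose $\eta$ with $c(u_\eta)=\mathrm{otp}(X)$. Then
$$\mathrm{otp}(x_\eta)\le\mathrm{otp}(X)=c(d(x_\eta)),$$
so $x_\eta$ is an $F$-closed member of $\mathcal A$. $\square_{1.8},\ \square_{1.1}$

The same construction gives the diamond obtained in [Sh08].

**1.9 Claim.** *In 1.1 we may also require $\diamondsuit_{\mathcal A}$. That is, there are $G_x\subseteq x$ for $x\in\mathcal A$ such that $\{x\in\mathcal A:G_x=B\cap x\}$ is stationary for every $B\subseteq\kappa$.*

*Proof.* In 1.6, list instead the quadruples $(\bar u,\xi,\bar z,v)$, where $\bar z=\langle z_t:t\in{}^{<\omega}2\rangle$ and $z_t,v\subseteq\xi$. There are still $2^{\aleph_0}$ of them. When $u_\eta$ is coloured for this quadruple, put $z_\eta=\bigcup_kz_{\eta\restriction k}$ and
$$w(u_\eta)=\{\mathrm{otp}(z_\eta\cap\zeta):\zeta\in v\cap z_\eta\}.$$
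Let $w$ be empty elsewhere, and define $G_x=\{\gamma\in x:\mathrm{otp}(x\cap\gamma)\in w(d(x))\}$.

Given $B$ and $F$, carry out the construction in 1.8, and let $\pi:X\to\xi=\mathrm{otp}(X)$ be the order isomorphism. Take the $\eta$ chosen for $(\bar u,\xi,\bar z,v)$, where $z_t=\pi[r(S_t)]$ and $v=\pi[B\cap X]$. Then $x_\eta\in\mathcal A$ is $F$-closed and $G_{x_\eta}=B\cap x_\eta$. $\square$

**1.10 Remark.** We do not reproduce two side statements of [Sh08], neither of which is part of its Main Claim. One is a variant for other ideals on $\omega$. The other is 1.4(2) for arbitrary $\tau$ assuming only $\mu>2^{\aleph_0}$. Our assumption $\mu>\tau^{\aleph_0}$ serves to place the least counterexample above $\tau$.

## §2 Avoiding the scales

Roots of stationary sets also give 1.4(1) and 1.4(2) without 1.3(1) and 1.3(2). The SCH then depends on no quotation beyond Silver's theorem. That scales can be bypassed is due to Sakai [Sa15], and this section should be read as a version of his result by the method of §1. The covering of ordinals by small sets follows Viale [Vi06], and the use of long gaps follows Veličković [Ve92].

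**2.1 Claim.** *Let $\mu>\mathrm{cf}(\mu)=\aleph_0$ and $\lambda=\mu^+\le\kappa$. Assume:*

> $(\circledast)$ *For every family of at most $\lambda$ sets $K\subseteq\mu$ with $|K|<\mu$, some countable subset of $\mu$ is included in none of them.*

*Then some stationary subset of $[\kappa]^{\aleph_0}$ reflects in no uncountable set of size $\le\mu$.*

**2.2 Remark.** The hypothesis of 1.3(2) implies $(\circledast)$ by counting.

The hypothesis of 1.3(1) implies it too. Take $\prod\mathfrak a/D$ of cofinality $>\lambda$ as in 0.3. The functions $\rho\mapsto\sup(K\cap\rho)$, defined for $\rho\in\mathfrak a$ above $|K|$, have a common strict upper bound $f$ modulo $D$. No $K$ includes $\mathrm{ran}(f)$.

So 2.1 can replace 1.1 in the proofs of 1.4(1) and 1.4(2).

*Proof of 2.1.* Write each $\beta<\lambda$ as $\bigcup_nK_{\beta,n}$ with $|K_{\beta,n}|<\mu$, and let $\mathcal K$ be the family of all these sets. Split $\{\alpha<\lambda:\mathrm{cf}(\alpha)=\omega\}$ into stationary sets $E_\xi$ for $\xi<\omega_1$. With $\delta(x)=\sup(x\cap\lambda)$ as before, let $\mathcal B$ consist of those $x\in[\kappa]^{\aleph_0}$ such that

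- $\delta(x)\in E_\xi$ for some $\xi\ge\mathrm{otp}(x)$, and
- $\sup(x\cap K)<\delta(x)$ for all $K\in\mathcal K$.

*Nonreflection.* Let $\aleph_1\le|A|\le\mu$ and $\beta=\sup(A\cap\lambda)$. If $A\cap\lambda$ has a countable cofinal subset, then $\delta(x)=\beta$ for club many $x\in[A]^{\aleph_0}$. The members of $\mathcal B$ among these have bounded order type, so they form a nonstationary set. Otherwise some $A\cap K_{\beta,n}$ is cofinal in $\beta$. Then club many $x$ satisfy $\sup(x\cap K_{\beta,n})=\delta(x)$ and so lie outside $\mathcal B$.

*Stationarity.* Given $F$, define $E$, $y_\alpha$ and $r(S)$ as in 1.8, dropping the demand on $f_\alpha$. Fix $\xi$ such that $S_\emptyset=\{\alpha\in E:\mathrm{otp}(y_\alpha)=\xi\}$ is stationary.

Call $b<\lambda$ a *bound* for a stationary $S\subseteq E$ if $\{\alpha\in S:y_\alpha\cap[b,\gamma)=\emptyset\}$ is stationary for every $\gamma<\lambda$. Every such $S$ has a bound. If not, choose a counterexample $\gamma(b)$ for each $b$, and take $\beta<\lambda$ of cofinality $\aleph_1$ closed under $b\mapsto\gamma(b)$. For stationarily many $\alpha\in S$, the set $y_\alpha\cap\beta$ lies below the same $b<\beta$. This contradicts the choice of $\gamma(b)$. Any larger ordinal below $\lambda$ is again a bound.

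Fix a bound $b_\emptyset$ for $S_\emptyset$, and an enumeration of length $\le\omega$ of each root. Take $M\prec(\mathcal H(\chi),\in)$ containing all these objects, with $\delta=M\cap\lambda\in E_\xi$. Let $\langle\varepsilon_k:k<\omega\rangle$ be increasing and cofinal in $\delta$.

Level by level, we choose stationary sets $S_t$ and pairwise disjoint intervals $J_t=[\gamma_t,b_t)$ for nonempty $t\in{}^{<\omega}\mu$. If $t$ has length $k$ and immediate predecessor $s$, we require:

1. $S_t\subseteq S_s$, $\ \max(\varepsilon_k,b_s)\le\gamma_t<b_t$, and $b_t$ is a bound for $S_t$;
2. $y_\alpha\cap[b_s,\gamma_t)=\emptyset$ for all $\alpha\in S_t$;
3. $r(S_t)$ meets $[\gamma_t,\lambda)$;
4. $\mathrm{otp}(y_\alpha\cap\gamma)$ is independent of $\alpha\in S_t$ whenever $\gamma$ is among the first $k$ listed elements of $r(S_{t\restriction j})$ for some $j<k$.

To build level $k$, treat its $\mu$ nodes in turn. Take $\gamma_t$ above $\varepsilon_k$ and all bounds chosen so far. Obtain (2) because $b_s$ is a bound for $S_s$, then (3) by $(*)_1$, and then (4) by countable completeness. Choose $b_t$ last. By elementarity, each level can be taken in $M$. Since $\mu\subseteq M$, every $S_t$ and $b_t$ belongs to $M$.

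For $\eta\in{}^\omega\mu$, the set $x_\eta=\bigcup_kr(S_{\eta\restriction k})$ is $F$-closed, and $x_\eta\cap\lambda$ is a cofinal subset of $\delta$, as in 1.8. The eventual values in (4) give an order-preserving map from $x_\eta$ into $\xi$, so $\mathrm{otp}(x_\eta)\le\xi$. By (1) and (2),
$$x_\eta\cap\lambda\subseteq b_\emptyset\cup\bigcup_{k\ge1}J_{\eta\restriction k}.$$

For $K\in\mathcal K$, let $K'=\bigcup\{\mathrm{ran}(t):J_t\cap K\neq\emptyset\}$. The intervals are disjoint, so $|K'|<\mu$. By $(\circledast)$, choose $\eta$ whose range is included in no $K'$. Then each $K$ meets only finitely many of the intervals $J_{\eta\restriction k}$, so $\sup(x_\eta\cap K)<\delta$. Hence $x_\eta\in\mathcal B$. $\square$
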